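\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Iar}{Iar}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\CQ}{CQ}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Iarrobino schemes of smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Iarrobino scheme $\Iar_d(S)$ of a smooth complex surface $S$ parameterizes subschemes of length $d$ together with a filtration by ideals and a symmetric self-duality on each quotient. We prove that it is normal if and only if $d\le24$, irreducible (equivalently, reduced) if and only if $d\le25$, and a local complete intersection (equivalently, Cohen--Macaulay) if and only if $d\le26$. Its dimension is $\frac{\sqrt2}{3}d^{3/2}+O(d)$, while its virtual dimension is $3d-1$.
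\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth connected quasi-projective complex surface. An \emph{oriented Gorenstein subscheme of length $d$} is a finite subscheme $Z\subseteq S$ of length $d$ with a nondegenerate symmetric bilinear form on $\mathcal O_Z$, given up to a scalar, for which all functions are self-adjoint. These objects form a smooth irreducible variety of dimension $3d-1$. For $S=\A^2$ they are described by pairs of commuting symmetric matrices with a cyclic vector, and the scheme of commuting symmetric pairs is an irreducible complete intersection in every size, see \cite{BPV}. The variety of oriented Gorenstein subschemes is not proper over the Hilbert scheme, since the form may degenerate. Jelisiejew \cite{Je} completes it to the \emph{Iarrobino scheme}, a fine moduli space with a projective morphism
\[
\tau:\Iar_d(S)\rightarrow\Hilb_d(S).
\]
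Its points are filtrations of $\mathcal O_Z$ by ideals, with a form as above on each quotient. Iarrobino's symmetric decomposition of a Gorenstein algebra \cite{Ia3} appears in this space as a torus limit.

The construction applies to any quasi-projective scheme, and it is proved in \cite{Je} that the Iarrobino scheme of a smooth connected curve is smooth and irreducible. For the plane, the same paper presents it as the zero locus of a section of a vector bundle and deduces a virtual class of dimension $3d-1$. This leaves open what becomes of Fogarty's theorem \cite{Fo}, by which $\Hilb_d(S)$ is smooth and irreducible. Is the virtual dimension the true one, and is every self-dual filtration a limit of oriented Gorenstein subschemes? The closest results we know of concern filtrations without forms. Nested Hilbert schemes of surfaces can be reducible \cite{RT,RS}, by dimension counts in the manner of \cite{Ia1}, and they can have generically nonreduced components \cite{GGGL}.

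Here we answer these questions for every $d$. We show that $\Iar_d(S)$ is \emph{normal exactly when $d\le24$, irreducible exactly when $d\le25$, and of dimension $3d-1$ exactly when $d\le26$}. It is reduced precisely in the second range, and it is a local complete intersection, or Cohen--Macaulay, precisely in the third (Theorem \ref{thm:main}). We also find the leading term of its dimension for large $d$. The negative statements come from an explicit family. The positive ones need an upper bound for all families of self-dual filtrations. We obtain it by fixing the action of a general coordinate $x$, for which filtrations and forms can be counted by linear algebra, and then measuring the conditions imposed by the second coordinate.

Section 2 recalls the Iarrobino scheme and its local equations, and collects lemmas on Hilbert functions and invariant forms. Section 3 bounds the dimension of the families supported at one point. In length at most $26$ this bound is sufficient for all but eleven Hilbert functions. Section 4 treats these eleven and proves the positive statements. Section 5 constructs the extra components and the singular divisor which show that the ranges are sharp.

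\section{Preliminaries and notation}

\subsection{The Iarrobino scheme}

We work over $\C$. A bilinear form $\beta$ on a module is \emph{invariant} if $\beta(fu,w)=\beta(u,fw)$ for every element $f$ of the ring. We recall the construction of \cite{Je} in the form we need.

Let $V$ be a vector space of dimension $d$. The variety of completed quadrics $\CQ(V)$ is smooth and projective. Its points are the flags
\[
V=V^0\supsetneq V^1\supsetneq\dots\supsetneq V^k=0,\qquad 1\le k\le d,
\]
with a nondegenerate symmetric form, up to a scalar, on each $V^{i-1}/V^i$. We call $k$ the \emph{number of steps}. Each basis of $V$ gives a chart \cite{Ty} with coordinates $(u,t)$, where $u$ is lower unitriangular and $t\in\A^{d-1}$. When all $t_a$ are nonzero, the point $(u,t)$ has one step, and the inverse of its form is $u\cdot\mathrm{diag}(1,t_1,t_1t_2,\dots)\cdot u^{\top}$. An arbitrary point has coordinates $(1,t)$ in any basis whose initial segments span the $V^i$ and which is orthogonal on each quotient. In such a basis, $t_a=0$ exactly when $a$ is one of the numbers $\dim V^i$.

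There are two subbundles $\mathcal C,\mathcal A\subseteq\End(V)\otimes\mathcal O_{\CQ(V)}$, of ranks $\binom{d+1}2$ and $\binom d2$, which extend the bundles of self-adjoint and skew-adjoint operators. In a chart, after conjugation by $u$, they are given by
\begin{equation}\label{eq:chart}
\mathcal C:\ A_{ba}=t_a\cdots t_{b-1}A_{ab}\quad(a<b),\qquad\qquad
\mathcal A:\ A_{ba}=-t_a\cdots t_{b-1}A_{ab}\quad(a\le b).
\end{equation}
An operator lies in the fibre $\mathcal C_q$ if and only if it preserves the flag of $q$ and is self-adjoint on each quotient. The commutator of two sections of $\mathcal C$ is a section of $\mathcal A$.

\begin{defn}[\cite{Je}]
Form the bundle over $\Hilb_d(S)$ whose fibre at $Z$ is $\CQ(\mathcal O_Z)$. The \emph{Iarrobino scheme} $\Iar_d(S)$ is the closed subscheme on which multiplication by every function lies in $\mathcal C$.
\end{defn}

A closed point is therefore a subscheme $Z$ with a flag of ideals of $\mathcal O_Z$ and a nondegenerate symmetric invariant form, up to a scalar, on each quotient. The open locus $k=1$ is an open subset of a $\mathbb P^{d-1}$-bundle over $\Hilb_d(S)$, because an invariant form on $\mathcal O_Z$ is the same as a linear functional. It is thus irreducible of dimension $3d-1$. Its closure is the \emph{main component}.

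By \cite{Je}, $\Iar_d(\A^2)$ is the quotient by a free action of $GL(V)$ of the scheme
\[
\{(q,A,B,v)\mid q\in\CQ(V),\ A,B\in\mathcal C_q,\ v\in V\text{ cyclic for }(A,B),\ [A,B]=0\}.
\]
In a chart, this scheme is cut out of a smooth variety of dimension $d^2+3d-1+\binom d2$ by the $\binom d2$ equations
\begin{equation}\label{eq:local}
[A,B]_{ab}=0,\qquad a<b.
\end{equation}
The formal neighborhood of a point of $\Iar_d(S)$ depends only on the formal neighborhood of $Z$ in $S$, so these equations describe the singularities for every $S$.

\begin{lem}\label{lem:local}
Every component of $\Iar_d(S)$ has dimension at least $3d-1$. At a point where the dimension is $3d-1$, the scheme is a local complete intersection, and it is smooth if and only if the equations \eqref{eq:local} have independent differentials. It is smooth at the points with $k=1$ and at the points with $Z$ reduced.
\end{lem}

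\begin{proof}
Only the last claim needs an argument. It suffices to show that the map
\[
\mathcal C_q\oplus\mathcal C_q\rightarrow\mathcal A_q,\qquad(A',B')\mapsto[A',B]+[A,B']
\]
is onto. If $Z$ is reduced, we use the argument with nonderogatory matrices that \cite[Sections 5.1 and 6.2]{Sc} applies to ADHM data with a degenerate symmetric form. After a linear change of coordinates $A$ has distinct eigenvalues. The kernel of $[A,\,\cdot\,]$ on $\mathcal C_q$ then has dimension at most $d=\dim\mathcal C_q-\dim\mathcal A_q$, so this map is onto.

If $k=1$, a skew-adjoint operator which is trace-orthogonal to the image commutes with $A$ and $B$. Since there is a cyclic vector, it is a polynomial in $A$ and $B$. Hence it is also self-adjoint, and it vanishes.
\end{proof}

\begin{lem}\label{lem:connected}
$\Iar_d(S)$ is connected.
\end{lem}

\begin{proof}
Take a point with $k<d$, and a quotient $M$ of its flag of length at least $2$. A surjection of modules $M\to\C$ gives an invariant symmetric form of rank one, which spans a pencil with the given form on $M$. We get a curve in the projective variety $\tau^{-1}(Z)$ along which the flag is constant. The points of $\CQ(\mathcal O_Z)$ with a given flag form an affine variety, so the closure of the curve contains a point with a finer flag. Repeating this, we connect every point to the locus $k=d$.

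That locus is the image of the variety $F_d$ of chains $Z_1\subset\dots\subset Z_d$ with $Z_i$ of length $i$. The map $F_d\to F_{d-1}\times S$ is proper and its fibres are nonempty projective spaces, so $F_d$ is connected by induction.
\end{proof}

\subsection{Hilbert functions}

Let $R=\C[[x,y]]$, with maximal ideal $\m$. The Hilbert function of an ideal $I$ of finite colength is $h(j)=\dim(\m^j+I)/(\m^{j+1}+I)$. If $I$ has order $\nu\ge1$, then
\[
h(j)=j+1\quad(j<\nu),\qquad\delta_j:=h(j-1)-h(j)\ge0\quad(j\ge\nu).
\]
The sequence $(h(\nu),h(\nu+1),\dots)$ is the \emph{tail} of $h$. We write $|h|=\sum h(j)$, we let $\ell(h)$ be the number of nonzero values of $h$, and we put
\[
n(h)=\sum_{j\ge0}\binom{h(j)}2,\qquad a(h)=\sum_{j\ge\nu}\binom{\delta_j+1}2,\qquad e(h)=n(h)-a(h)-|h|+3.
\]

\begin{thm}[\cite{Br,Ia2}]\label{thm:strata}
For every finitely supported sequence $h$ of the above shape, the ideals with Hilbert function $h$ form a nonempty irreducible variety of dimension $|h|-a(h)$.
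\end{thm}

\begin{defn}
Let $I$ have Hilbert function $h$. The coordinate $x$ is \emph{general for $I$} if, for every $j$, the monomials $x^{j-b}y^b$ with $0\le b<h(j)$ form a basis of $(\m^j+I)/(\m^{j+1}+I)$.
\end{defn}

This condition is open among the ideals with a given Hilbert function. It implies that $I+xR=(x,y^\nu)$. The next lemma goes back to Brian\c con \cite{Br}.

\begin{lem}\label{lem:general}
After a general linear change of coordinates, $x$ is general for $I$.
\end{lem}

\begin{proof}
The initial forms of $I$ in degree $j$ span a space of binary forms of dimension $s=j+1-h(j)$. Its Wronskian is nonzero, so no nonzero member vanishes to order $s$ at a general point of $\mathbb P^1$. The space is therefore complementary to the space of multiples of $x^s$.
\end{proof}

\subsection{Invariant forms on finite modules}

For a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ put $n(\mu)=\sum(p-1)\mu_p$. All $\C[x]$-modules below are finite dimensional, with $x$ nilpotent.

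\begin{lem}\label{lem:onevar}\
\begin{enumerate}
\item The symmetric invariant forms on a $\C[x]$-module of Jordan type $\mu$ make up a vector space of dimension $|\mu|+n(\mu)$.
\item In a $\C[x]$-module of type $\lambda$, the flags of submodules with quotients of types $\mu^1,\dots,\mu^k$ make up a variety of dimension at most $n(\lambda)-\sum n(\mu^i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The invariant pairings between $\C[x]/(x^a)$ and $\C[x]/(x^b)$ form a space of dimension $\min(a,b)$, and on a cyclic module every invariant form is symmetric \cite{TZ}. This gives $\sum p\mu_p$ in (1).

By \cite{Sp}, the variety of complete flags of submodules in a module of type $\lambda$ has dimension $n(\lambda)$. Each flag in (2) has a family of complete refinements of dimension $\sum n(\mu^i)$, and the bound follows.
\end{proof}

\begin{defn}
The \emph{defect} $f(M)$ of an $R$-module $M$ of finite length is the codimension of the space of symmetric $R$-invariant forms in the space of symmetric $\C[x]$-invariant forms on $M$.
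\end{defn}

\begin{lem}\label{lem:defect}\
\begin{enumerate}
\item If $M$ has a quotient isomorphic to $R/(x,y^r)$, then $f(M)\ge\binom r2$.
\item If $yM\not\subseteq xM$, then $f(M)\ge\max(1,\dim M/xM-1)$.
\item If $yM\subseteq xM$, but $(y-\alpha x)M\not\subseteq x^2M$ for all $\alpha\in\C$, then
\[
f(M)\ge\max(1,\dim xM/x^2M-1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Forms on a quotient $M'$ pull back injectively to $M$, and a form is $R$-invariant if and only if its pullback is. Hence $f(M)\ge f(M')$. On $R/(x,y^r)$ the two spaces have dimensions $\binom{r+1}2$ and $r$, which proves (1).

Now let $P,Q:M\to N$ be linear maps, with $P$ surjective and $Q$ not a multiple of $P$. There is $u\in M$ with $Qu\notin\C\cdot Pu$. For this $u$, and for $w\in M$, the elements
\begin{equation}\label{eq:sym}
Qu\cdot Pw-Pu\cdot Qw\in S^2N
\end{equation}
have image $Qu\cdot(N/\C Pu)$ in $S^2(N/\C Pu)$. So they span a space of dimension at least $\max(1,\dim N-1)$.

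For (2), take $N=M/xM$, let $P$ be the projection and let $Q$ be induced by $y$. Every symmetric form on $N$ pulls back to a $\C[x]$-invariant form on $M$. If the pullback is $R$-invariant, the form vanishes on \eqref{eq:sym}.

For (3), take $N=xM/x^2M$, with $P,Q$ induced by $x,y$. Write $M/x^2M=N'\oplus N\oplus K$, where $x:N'\to N$ is bijective and $xK=0$. Given a symmetric form $\gamma$ on $N$, let $\beta$ be the symmetric form on $M/x^2M$ which vanishes on $N'\oplus K$ and satisfies $\beta(u,z)=\gamma(xu,z)$ for $z\in N$. It is $\C[x]$-invariant and depends injectively on $\gamma$. If it is $R$-invariant, then $\gamma$ vanishes on \eqref{eq:sym}.
\end{proof}

\section{Self-dual chains at a point}

\subsection{Parameter spaces}

\begin{defn}
A \emph{self-dual chain} of type $h$ with $k$ steps is a sequence of ideals
\[
R=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_k,
\]
where $J_k$ has Hilbert function $h$, with a nondegenerate symmetric invariant form on each $J_{i-1}/J_i$. Here the forms are \emph{not} taken up to scalars. We denote the variety of these chains by $\W_k(h)$, and we set
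\[
\Phi(h)=2|h|+n(h)-a(h)=3|h|-3+e(h),\qquad
\kappa(h)=\min_k\bigl(\Phi(h)+k-\dim\W_k(h)\bigr).
\]
The minimum is over those $k$ for which $\W_k(h)$ is nonempty.
\end{defn}

We shall realize chains on one fixed $\C[x]$-module. For $1\le p\le\nu$, the degrees $j$ with $h(j)\ge p$ form an interval $[p-1,m_p]$. Let $\lambda_p=m_p-p+2$ be its cardinality, so that $n(\lambda)=n(h)$. Consider the graded module
\[
V=\bigoplus_{p=1}^{\nu}\C[x]/(x^{\lambda_p})\cdot v_p,\qquad\deg v_p=p-1,\quad\deg x=1.
\]
We call its summands \emph{strings}. The piece $V_j$ has a basis with one element from each of the first $h(j)$ strings. We put $F^j=\bigoplus_{i\ge j}V_i$. For a subspace $U\subseteq V$, we write $\gr_jU\subseteq V_j$ for the image of $U\cap F^j$.

\begin{lem}\label{lem:model}
If $I$ has Hilbert function $h$ and $x$ is general for $I$, there is a $\C[x]$-linear isomorphism $V\to R/I$ taking each $F^j$ onto $\m^j(R/I)$.
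\end{lem}

\begin{proof}
The monomial $x^{\lambda_p}y^{p-1}$ has degree $m_p+1$. Modulo $I$ it is a combination of monomials $x^ay^b$ with $a+b>m_p$ and $b\le p-2$. It is thus congruent to $x^{\lambda_p}z_p$, where $z_p\in\m^{p-1}$ is a polynomial of degree at most $p-2$ in $y$. Send $v_p$ to $y^{p-1}-z_p$. The image of this map contains $1,y,\dots,y^{\nu-1}$, so the map is onto, and it takes $F^j$ into $\m^j(R/I)$. We conclude by comparing dimensions.
\end{proof}

The algebra $E=\End_{\C[x]}(V)$ is graded. For $s\ge0$ and $p'\le p+s$, the rule
\begin{equation}\label{eq:maps}
v_p\mapsto x^{p+s-p'}v_{p'},\qquad v_b\mapsto0\quad(b\ne p)
\end{equation}
defines an element of $E_s$ if and only if $m_{p'}\le m_p+s$, and these elements span $E_s$. For $s=0$ the conditions read $p'\le p$ and $m_{p'}=m_p$. Exactly $\delta_j$ strings end in degree $j-1$, so $\dim E_0=a(h)$. Let $\Y=E_{\ge1}$, and let $\Gamma$ be the group of units of $E_{\ge0}$. Then
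\begin{equation}\label{eq:gamma}
\dim\Gamma-\dim\Y=a(h).
\end{equation}
Each $y\in\Y$ makes $V$ an $R$-module.

\subsection{The dimension estimate}

\begin{prop}\label{prop:estimate}
Let $W$ be an irreducible component of $\W_k(h)$. There exist a flag of $\C[x]$-submodules $V=V^0\supsetneq\dots\supsetneq V^k=0$, a nonempty constructible subset $\Sigma\subseteq\Y$, Hilbert functions $h_i$ and integers $f_i$ with the following properties.
\begin{enumerate}
\item Every $y\in\Sigma$ preserves the flag and makes $V$ a cyclic $R$-module with $\m^jV=F^j$. The annihilator $J_i$ of $V/V^i$ has Hilbert function $h_i$, and $x$ is general for it. The module $M_i=V^{i-1}/V^i$ has defect $f_i$.
\item If $c=\dim\Y-\dim\Sigma$, then
\[
\dim W\le\Phi(h)-c-\sum_{i=1}^kf_i.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Replace $W$ by a dense open subset on which the Hilbert functions $h_i$ of the $J_i$ are constant. By Lemma \ref{lem:general} we may choose the coordinates, and shrink $W$, so that $x$ is general for all the $J_i$. Shrinking again, we may assume that the Jordan type $\mu^i$ of $x$ on $J_{i-1}/J_i$ and the defect $f_i$ of this module are constant.

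Let $\widetilde W$ be the constructible set of tuples $(V^\bullet,y,v,\beta_\bullet)$ defined as follows. We take $y\in\Y$, a generator $v$ of the resulting $R$-module $V$, a flag of $R$-submodules $V^\bullet$ and forms $\beta_i$ on its quotients. We require that the chain obtained by pulling back along $R\to V$, $1\mapsto v$, lies in $W$. For such a tuple $\m^jV\subseteq F^j$, and equality holds because both spaces have the same dimension.

The map $\widetilde W\to W$ is onto by Lemma \ref{lem:model}. The group $\Gamma$ acts on its fibres, and it acts freely since $v$ is a generator. Hence
\[
\dim W+\dim\Gamma\le\dim\widetilde W.
\]
Now project $\widetilde W$ to the variety of flags in Lemma \ref{lem:onevar}(2). Choose a flag $V^\bullet$ whose fibre has maximal dimension, and let $\Sigma$ be the set of those $y$ which occur with it. Then (1) holds. For fixed $y$, the vector $v$ depends on $|h|$ parameters and $\beta_i$ on at most $|\mu^i|+n(\mu^i)-f_i$. Therefore
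\[
\dim\widetilde W\le\Bigl(n(h)-\sum n(\mu^i)\Bigr)+(\dim\Y-c)+|h|+\sum\bigl(|\mu^i|+n(\mu^i)-f_i\bigr).
\]
The terms $n(\mu^i)$ cancel, and \eqref{eq:gamma} gives (2).
\end{proof}

To the data of the proposition we attach the number
\[
w=c+\sum_{i=1}^k(1+f_i).
\]
A lower bound for $w$, valid for all such data, is a lower bound for $\kappa(h)$. Let $r_i$ be the order of $J_i$, so that $0=r_0\le\dots\le r_k=\nu$. The module $M_i$ surjects onto
\[
(J_{i-1}+xR)/(J_i+xR)\cong R/(x,y^{r_i-r_{i-1}}).
\]
By Lemma \ref{lem:defect}(1),
\begin{equation}\label{eq:order}
f_i\ge\binom{r_i-r_{i-1}}2,\qquad\text{and hence}\qquad1+f_i\ge r_i-r_{i-1}.
\end{equation}
Summing over $i$ we get $w\ge\nu$.

\begin{cor}\label{cor:first}
For every $h$ and $k$ we have $\dim\W_k(h)\le\Phi(h)$ and $\kappa(h)\ge\nu$.
\end{cor}

\section{Irreducibility of $\Iar_d(S)$ for $d\le25$}

This section is devoted to the following statement.

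\begin{thm}\label{thm:positive}
The scheme $\Iar_d(S)$ is a local complete intersection of pure dimension $3d-1$ for $d\le26$. It is reduced and irreducible for $d\le25$, and normal for $d\le24$.
\end{thm}

\subsection*{Strategy of the proof}

By Lemma \ref{lem:local}, it is enough to show that the strata with $k\ge2$ are small. If $Z$ is supported at one point and has Hilbert function $h$, the dimension of such a stratum exceeds $3d-1$ by at most $e(h)-\kappa(h)$. We shall prove that
\begin{equation}\label{eq:goal}
e(h)-\kappa(h)\le\max(-2,\,|h|-26)\qquad\text{for }14\le|h|\le26.
\end{equation}
We first list the Hilbert functions for which this does not follow from $\kappa(h)\ge\nu$. For those we improve the bound by using the term $c$: an operator in $\Y$ rarely preserves a flag unless the flag is close to the $\m$-adic filtration. Then we pass to arbitrary supports.

\subsection{Reduction to eleven Hilbert functions}

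\begin{lem}\label{lem:table}
We have $e(h)=1$ if $|h|=1$, and $e(h)\le0$ if $2\le|h|\le13$. If $14\le|h|\le26$, then
\[
e(h)-\nu\le\max(-2,\,|h|-26),
\]
except when $h=(1,2,3,4,5,h(5),h(6),h(7))$ is one of the following. The last column is the lower bound on $\kappa(h)$ required by \eqref{eq:goal}.
\[
\begin{array}{c|c|c|c|c}
(h(5),h(6),h(7))&\nu&|h|&e(h)&\text{required}\\\hline
(5,3,0)&5&23&4&\nu+1\\
(5,4,0)&5&24&4&\nu+1\\
(5,3,2)&5&25&5&\nu+1\\
(5,5,1)&5&26&6&\nu+1\\
(6,3,0)&6&24&5&\nu+1\\
(6,4,0)&6&25&6&\nu+1\\
(6,3,1)&6&25&6&\nu+1\\\hline
(5,3,1)&5&24&5&\nu+2\\
(5,4,1)&5&25&6&\nu+2\\
(5,4,2)&5&26&7&\nu+2\\
(6,4,1)&6&26&8&\nu+2
\end{array}
\]
\end{lem}

\begin{proof}
Since $|h|\le26$, we have $\nu\le6$. Using $\sum\delta_j=\nu$ we get
\[
e(h)=C_\nu+\sum_{j\ge\nu}\frac{h(j)(h(j)-3)}2-\sum_{j\ge\nu}\binom{\delta_j}2,
\qquad C_\nu=\binom{\nu+1}3-\binom{\nu+1}2-\nu+3.
\]
The values of $C_1,\dots,C_6$ are $1,-1,-2,-1,3,11$. An entry $1,2,3,4,5$ of the tail contributes $-1,-1,0,2,5$ respectively. For $\nu=1$ this gives $e(h)=2-|h|$, and for $\nu=2,3$ it gives $e(h)\le-1$.

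Let $\nu\ge4$. The entries $1,2$ of the tail and the terms $-\binom{\delta_j}2$ together contribute at most $-2$, as one sees from the last two nonzero values of $h$.

Suppose $\nu=4$. If the tail contains $s$ fours, then $e(h)\le2s-3$. This is enough for $s\le2$, which includes the range $|h|\le13$, and for $s=3$ with $|h|\ge25$. For $s=3$ and $|h|\le24$, the fours are followed by nothing, $(1)$, $(2)$ or $(1,1)$, and $e(h)=-1,1,2,0$. For $s=4$ we find $e(h)=1$.

Suppose $\nu=5$ and the tail has no five. With at most one four, $e(h)\le3$. With two fours, $e(h)\le5$, which is enough if $|h|=26$. The shorter tails $(4,4)$, $(4,4,1)$, $(4,4,2)$, $(4,4,1,1)$ give $e(h)=1,3,4,2$.

If $\nu=5$, $h(5)=5$ and $h(6)\le2$, or if $\nu=6$ and $h(6)\le2$, the formula gives $e(h)\le3$. In the remaining cases we list $(h(5),h(6),\dots)$, with $e(h)$ as a subscript:
\[
\begin{array}{ll}
|h|=23:&(5,3)_4;\\
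|h|=24:&(5,4)_4,\ (5,3,1)_5,\ (6,3)_5;\\
|h|=25:&(5,5)_3,\ (5,4,1)_6,\ (5,3,2)_5,\ (5,3,1,1)_4,\ (6,4)_6,\ (6,3,1)_6;\\
|h|=26:&(5,5,1)_6,\ (5,4,2)_7,\ (5,4,1,1)_5,\ (5,3,3)_4,\ (5,3,2,1)_5,\ (5,3,1,1,1)_3,\\
&(6,5)_6,\ (6,4,1)_8,\ (6,3,2)_6,\ (6,3,1,1)_5.
\end{array}
\]
The table consists of the entries which violate the stated inequality.
\end{proof}

\subsection{The exceptional cases}

Let $h$ be in the table, and fix data as in Proposition \ref{prop:estimate}. Every string ends in degree $5$, $6$ or $7$. Put
\[
\varepsilon(j)=\begin{cases}0&\text{if }h(j)\le h(6),\\ h(7)&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:key}
Fix $i\ge1$, and let $j$ be the least degree with $\gr_jV^{i-1}\ne0$. Then:
\begin{enumerate}
\item $1+f_i+c\ge h_i(j+1)-\varepsilon(j)$;
\item if $r_i\ge j+3$, then $1+f_i+c\ge j+3$.
\end{enumerate}
\end{lem}

Note that $j=r_{i-1}$ as soon as one of these two numbers is less than $\nu$.

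\begin{proof}
Put $p=h(j)$ and $b=h_{i-1}(j)<p$. Since $x$ is general for $J_{i-1}$, the space $\gr_jV^{i-1}$ is complementary in $V_j$ to $x^{j+1-b}V_{b-1}$, that is, to the part of $V_j$ in the first $b$ strings. So there is $g\in V^{i-1}\subseteq F^j$ whose component of degree $j$ has a nonzero coefficient on the $p$-th string.

Let $s\in\{1,2\}$ and $p'\le h(j+s)$, so that $p'\le p+s$. When the map \eqref{eq:maps} exists, it sends $g$, modulo $F^{j+s+1}$, to a nonzero element of degree $j+s$ of the string $p'$. For $s=2$ it always exists. For $s=1$ it exists unless $m_p=5$ and $m_{p'}=7$, which excludes at most $\varepsilon(j)$ values of $p'$.

(1) By the case $s=1$, the linear map
\[
\rho:\Y\rightarrow V_{j+1}/\gr_{j+1}V^i,\qquad y\mapsto yg,
\]
has rank at least $h_i(j+1)-\varepsilon(j)$. Since $\Sigma$ has codimension $c$, it is enough to show that $\rho(\Sigma)$ lies in a subspace of dimension at most $f_i+1$.

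The set $\rho(\Sigma)$ lies in $N=\gr_{j+1}V^{i-1}/\gr_{j+1}V^i$. This is a subquotient of the $\C[x]$-module $M_i$ which is killed by $x$, so $\dim N\le\dim M_i/xM_i$. If $yM_i\not\subseteq xM_i$ for some $y\in\Sigma$, we are done by Lemma \ref{lem:defect}(2).

Otherwise $\rho(\Sigma)$ lies in the image of $xV^{i-1}$ in $N$. This image is a quotient of $xM_i/x^2M_i$, because $x^2V^{i-1}\subseteq F^{j+2}$. If some $y\in\Sigma$ satisfies the hypothesis of Lemma \ref{lem:defect}(3), we are done again. If none does, each $y\in\Sigma$ acts on $M_i/x^2M_i$ as a multiple of $x$, and $\rho(\Sigma)$ lies in the span of the class of $xg$.

(2) By the case $s=2$, the linear map $\Y\to V/V^{i-1}$, $y\mapsto yg$, has rank at least $h_{i-1}(j+2)$. It vanishes on $\Sigma$, so $c\ge h_{i-1}(j+2)$. On the other hand $M_i$ surjects onto $R/(x,y^3)$, so Lemma \ref{lem:defect}(2) applies and gives
\[
1+f_i\ge\dim M_i/xM_i\ge\dim\frac{\gr_{j+2}V^{i-1}}{\gr_{j+2}V^i}=j+3-h_{i-1}(j+2).
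\]
We add the two inequalities.
\end{proof}

\begin{prop}\label{prop:exceptional}
We have $\kappa(h)\ge\nu+1$ for all $h$ in the table, and $\kappa(h)\ge\nu+2$ for the last four rows. Consequently \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
In every row $\nu\ge5$, $h(7)\le2$ and $h(\nu)\ge h(7)+2$. In the last four rows we also have
\begin{equation}\label{eq:four}
\varepsilon(\nu-2)\le1,\qquad h(\nu)\ge h(7)+3,\qquad h(6)\ge h(7)+2.
\end{equation}
Let $i$ be the first index with $r_i=\nu$, and put $j=r_{i-1}$. Applying \eqref{eq:order} to the earlier steps, we obtain
\begin{equation}\label{eq:w}
w\ge j+(1+f_i+c)+\sum_{p>i}(1+f_p).
\end{equation}

\emph{The case $j\le\nu-4$.} Here $f_i\ge\binom{\nu-j}2\ge\nu-j+2$, so $w\ge\nu+3$.

\emph{The case $j=\nu-3$.} Lemma \ref{lem:key}(2) gives $w\ge2\nu-3\ge\nu+2$.

\emph{The case $j=\nu-2$.} Since $h_i(\nu-1)=\nu$, Lemma \ref{lem:key}(1) gives $w\ge2\nu-2-\varepsilon(\nu-2)$. This is at least $\nu+1$, and at least $\nu+2$ in the last four rows.

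\emph{The case $j=\nu-1$ and $i=k$.} Now $h_i=h$, and Lemma \ref{lem:key}(1) gives $w\ge\nu-1+h(\nu)-h(7)$. Again this is at least $\nu+1$, and at least $\nu+2$ in the last four rows.

\emph{The case $j=\nu-1$ and $i<k$.} By \eqref{eq:w} we have $w\ge\nu+1$. Suppose that equality holds and that $h$ is in one of the last four rows. Then
\[
k=i+1,\qquad c=f_i=f_k=0.
\]
Lemma \ref{lem:key}(1) and \eqref{eq:four} give $h_i(\nu)\le1+h(7)\le h(\nu)-2$. So the submodule $M_k=V^{k-1}\subseteq F^\nu$ satisfies $\dim\gr_\nu M_k\ge2$.

If $\nu=5$, we apply Lemma \ref{lem:key}(1) to the last step, whose least degree is $5$. It gives $h(6)\le1+h(7)$, contrary to \eqref{eq:four}.

If $\nu=6$, then $h(6)=4$ and $h(7)=1$. As $c=0$, the set $\Sigma$ is dense in $\Y$, so all of $\Y$ preserves $M_k$. The maps \eqref{eq:maps} with $s=1$, $p\le4$ and $p'=1$ exist, and their restrictions to $F^6$ span $\mathrm{Hom}(F^6/F^7,F^7)$. Thus the image of $\Y$ in $\End(M_k)$ has dimension at least $2$. But $f_k=0$ and $x^2M_k=0$. By parts (2) and (3) of Lemma \ref{lem:defect}, every element of $\Sigma$, and hence of $\Y$, acts on $M_k$ as a multiple of $x$. This is a contradiction.
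\end{proof}

\subsection{The general case}

We divide $\Iar_d(S)$ into finitely many constructible strata, according to the number of steps $k$ and to the Hilbert functions $h^{(1)},\dots,h^{(s)}$ of $Z$ at the points of its support. The \emph{excess} of a stratum is its dimension minus $3d-1$.

\begin{lem}\label{lem:excess}
The excess of a stratum is bounded above by each of the numbers
\[
1-k+\sum_{p=1}^s\bigl(e(h^{(p)})-1\bigr),\qquad\qquad
e(h^{(1)})-\kappa(h^{(1)})+\sum_{p=2}^s\bigl(e(h^{(p)})-1\bigr).
\]
\end{lem}

\begin{proof}
A flag of ideals decomposes according to the points of the support, and this decomposition is orthogonal for invariant forms. After choosing the $k$ scalars, we therefore get at the $p$-th point a self-dual chain with $k_p\le k$ steps. There are finitely many ways to distribute these steps among the $k$ steps of the flag. So the dimension of the stratum is at most the maximum, over the possible $k_p$, of
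\[
\sum_{p=1}^s\bigl(2+\dim\W_{k_p}(h^{(p)})\bigr)-k.
\]
By Corollary \ref{cor:first}, the $p$-th summand is at most $3|h^{(p)}|+e(h^{(p)})-1$. This gives the first bound. For the second, use $\dim\W_{k_1}(h^{(1)})-k\le\Phi(h^{(1)})-\kappa(h^{(1)})$ at the first point.
\end{proof}

\begin{prop}\label{prop:U}
For any $d$, let $U\subseteq\Iar_d(S)$ be the open subset where $Z$ has at least $d-26$ reduced points. Every stratum in $U$ has excess at most $0$. If $d\le25$, the strata with $k\ge2$ have excess at most $-1$. If $d\le24$, the strata with $k\ge2$ and $Z$ nonreduced have excess at most $-2$.
\end{prop}

\begin{proof}
Suppose that $Z$ has length at most $13$ at every point. By Lemma \ref{lem:table} and the first bound of Lemma \ref{lem:excess}, the excess is at most $1-k$ minus the number of nonreduced points. All three claims follow.

Otherwise, since the nonreduced points have total length at most $26$, exactly one point has length between $14$ and $26$. We number it first. The other points contribute at most $0$ to the second bound, so by \eqref{eq:goal} the excess is at most $\max(-2,|h^{(1)}|-26)$. We conclude because $|h^{(1)}|\le\min(d,26)$.
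\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
For $d\le26$ we have $U=\Iar_d(S)$. By Lemma \ref{lem:local} and Proposition \ref{prop:U}, this scheme is a local complete intersection of pure dimension $3d-1$. In particular it is Cohen--Macaulay.

For $d\le25$, the locus $k\ge2$ is too small to contain a component. Hence the smooth irreducible locus $k=1$ is dense. A generically reduced Cohen--Macaulay scheme is reduced.

For $d\le24$, the singular points have $k\ge2$ and $Z$ nonreduced by Lemma \ref{lem:local}, so they form a set of codimension at least $2$. Serre's criterion gives normality.
\end{proof}

\section{Extra components and singularities}

\subsection{Filtrations by powers of the maximal ideal}

Let $h$ be a Hilbert function with $|h|\le d$. Choose a point of $S$ and an ideal $I$ with Hilbert function $h$ at that point. The quotients of the filtration $\m^j+I$ are killed by $\m$, so every symmetric form on them is invariant. Add $d-|h|$ further distinct reduced points, and place them in the first quotient of the filtration. Finally, choose a nondegenerate symmetric invariant form on each quotient.

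\begin{defn}
We denote by $L_d(h)\subseteq\Iar_d(S)$ the set of points obtained in this way.
\end{defn}

These points have $\ell(h)$ steps. By Theorem \ref{thm:strata}, the set $L_d(h)$ is irreducible and constructible, and
\begin{equation}\label{eq:L}
\begin{aligned}
\dim L_d(h)&=2+|h|-a(h)+\sum_j\binom{h(j)+1}2-\ell(h)+3(d-|h|)\\
&=3d-1+e(h)-\ell(h).
\end{aligned}
\end{equation}

\begin{example}\label{ex:three}
We shall use three Hilbert functions:
\[
\begin{array}{l|c|c|c|c|c}
\qquad\qquad h&n(h)&a(h)&e(h)&\ell(h)&\dim L_d(h)\\\hline
h_{25}=(1,2,3,4,5,6,4)&41&13&6&7&3d-2\\
h_{26}=(1,2,3,4,5,6,4,1)&41&10&8&8&3d-1\\
h_{27}=(1,2,3,4,5,6,4,2)&42&9&9&8&3d
\end{array}
\]
For instance, a point of $L_{26}(h_{26})$ depends on $2$ parameters for the support, $16$ for the ideal and $2+5+9+14+20+9=59$ for the forms. The total is $77=3\cdot26-1$.
\end{example}

\begin{lem}\label{lem:singular}
If $n(h)\ge\ell(h)$, the differentials of the equations \eqref{eq:local} are linearly dependent at every point of $L_d(h)$.
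\end{lem}

\begin{proof}
Put the nonreduced point at the origin of $\A^2$, and take a chart in which the given completed quadric is $(1,t)$. Exactly $\ell(h)-1$ of the coordinates $t_s$ vanish at the point.

There are $n(h)$ pairs of indices $a<b$ which belong to the same quotient of the flag, other than the first quotient. For such a pair, consider
\[
[A,B]_{ab}=\sum_m(A_{am}B_{mb}-B_{am}A_{mb}).
\]
If $m$ belongs to the same quotient as $a$ and $b$, both factors of each product vanish at the point, since $A$ and $B$ act as zero on that quotient. If $m$ belongs to another quotient, then by \eqref{eq:chart} one factor of each product is divisible by a coordinate $t_s$ which vanishes at the point. So these $n(h)$ differentials lie in the span of $\ell(h)-1$ differentials $dt_s$.
\end{proof}

\subsection{The thresholds}

\begin{thm}\label{thm:main}
Let $S$ be a smooth connected quasi-projective complex surface, and let $d\ge1$.
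\begin{enumerate}
\item $\Iar_d(S)$ is normal if and only if $d\le24$.
\item $\Iar_d(S)$ is irreducible if and only if it is reduced, if and only if $d\le25$. For $d\ge26$ it has a generically nonreduced component of dimension $3d-1$.
\item $\Iar_d(S)$ has dimension $3d-1$ if and only if it is a local complete intersection, if and only if it is Cohen--Macaulay, if and only if $d\le26$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:positive} gives each property in the stated range. It remains to see that each fails outside it.

Let $d=25$. The scheme is irreducible of dimension $74$. By Lemmas \ref{lem:local} and \ref{lem:singular} it is singular along $L_{25}(h_{25})$, which has dimension $73$. So it is not normal.

Let $d\ge26$. The open subset $U$ of Proposition \ref{prop:U} has pure dimension $3d-1$, and it contains $L_d(h_{26})$, which has the same dimension. The closure of $L_d(h_{26})$ is therefore an irreducible component of $\Iar_d(S)$. It lies in the locus $k\ge2$, so it is not the main component. By the same two lemmas, the scheme is singular at the general point of this component, so the component is generically nonreduced. In particular $\Iar_d(S)$ is not irreducible, not reduced and not normal.

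Let $d\ge27$. Then $L_d(h_{27})$ has dimension $3d$, while the main component has dimension $3d-1$. A connected Cohen--Macaulay scheme of finite type over $\C$ is equidimensional. By Lemma \ref{lem:connected}, $\Iar_d(S)$ is not Cohen--Macaulay, and so it is not a local complete intersection.
\end{proof}

\begin{rem}
For $d\le26$ the section which defines the virtual class of $\Iar_d(\A^2)$ in \cite{Je} is regular, so that class is the ordinary fundamental cycle. It is the cycle of the main component for $d\le25$, but not for $d=26$.
\end{rem}

The same estimates give the growth of the dimension.

\begin{cor}
$\dim\Iar_d(S)=\frac{\sqrt2}{3}\,d^{3/2}+O(d)$.
\end{cor}

\begin{proof}
Every value of $h$ is at most $\nu$, so
\[
n(h)\le\binom{\nu+1}3+\frac{\nu-1}2\left(|h|-\binom{\nu+1}2\right)\le\frac{\nu|h|}2-\frac{\nu^3}{12}\le\frac{\sqrt2}3|h|^{3/2}.
\]
Since $e(h)-1\le n(h)$, the first bound of Lemma \ref{lem:excess} shows that every stratum has excess at most $\frac{\sqrt2}3d^{3/2}$.

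For the opposite inequality, take $h=(1,2,\dots,\nu)$ with $\nu$ maximal subject to $|h|\le d$. Then $\nu=\sqrt{2d}+O(1)$, and \eqref{eq:L} gives
\[
\dim L_d(h)=\binom{\nu+1}3+O(d)=\frac{\sqrt2}3\,d^{3/2}+O(d).\qedhere
\]
\end{proof}

\end{document}
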